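\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\EO}{\mathbb{E}_{\Omega}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\darrow}{\rightsquigarrow}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\fro}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\cint}{\frac{1}{2\pi\mathrm{i}}\oint}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\bf On the number of spanning trees\\ in random regular graphs of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be the number of spanning trees in a uniformly random $d$-regular
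graph with $n$ vertices. Greenhill, Kwan and Wind found an asymptotic formula
for $\E Y$ when $d$ is fixed. We prove that their formula holds uniformly for
all $3\le d\le n-1$. We also find the limiting distribution of $Y$ when
$d\to\infty$: it is normal if $n-d\to\infty$, and centred Poisson if
$n-d\ge3$ is fixed. Together with the known result for fixed $d$, this
accounts for every degree. As part of the proof, we show that the number of
triangles is asymptotically normal whenever $d$ and $n-d$ tend to infinity.
\end{abstract}

\section{Introduction}\label{s:intro}

Throughout, $d=d(n)$ is an integer such that $3\le d\le n-1$ and $dn$ is even.
We assume that $n$ is large, and limits are taken as $n\to\infty$. The
constants implied by $O(\cdot)$ and $\Theta(\cdot)$ are absolute; in
particular, they do not depend on $d$.

By the matrix tree theorem, the number of spanning trees of a graph is a
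determinant, so it can be studied either by counting or through eigenvalues.
For a random regular graph of fixed degree, its exponential growth rate was
found by McKay~\cite{McKay81}. Greenhill, Kwan and Wind~\cite{GKW} showed that
for fixed $d$ the expected number of spanning trees is asymptotic to
\begin{equation}\label{eq:F}
F(n,d)=\exp\left(\frac{6d^2-14d+7}{4(d-1)^2}\right)
\frac{(d-1)^{1/2}}{n(d-2)^{3/2}}
\left(\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}\right)^{n}.
\end{equation}
They also found the limiting distribution for $d=3$, and conjectured its form
for every fixed $d$. The conjecture was proved by Greenhill, Isaev and
Liang~\cite{GIL}.

Less is known when $d$ grows. Greenhill, Isaev, Kwan and McKay~\cite{GIKM}
extended the formula for the expectation to $d=o(n^{1/3})$. Greenhill, Isaev
and McKay~\cite{GIM}, correcting a calculation in~\cite{McKay11}, found the
expectation when $d$ and $n-d$ are both at least a suitable constant multiple
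of $n/\log n$. (Both papers also treat irregular degrees.) This leaves the
degrees between $n^{1/3}$ and $n/\log n$, and those very close to $n$. We are
not aware of any limit law for the number of spanning trees in a random regular
graph of unbounded degree. The closest results concern eigenvalue statistics,
and are due to Johnson~\cite{Johnson} for slowly growing degrees and to Sah and
Sawhney~\cite{SS} for dense graphs. For random graphs without degree
constraints, see Janson~\cite{Janson}.

Our first result, Theorem~\ref{thm:mean}, shows that (\ref{eq:F}) is
asymptotically correct for every degree. Theorems~\ref{thm:normal}
and~\ref{thm:poisson} then give the limiting distribution in all the cases not
covered by~\cite{GIL}.

\subsection{Notation and our main results}

Let $G$ be a uniformly random simple $d$-regular graph on $\{1,\dots,n\}$. Let
$Y$ be the number of spanning trees of $G$, and let $T$ be the number of
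triangles. We write $\darrow$ for convergence in distribution. The Wasserstein
distance $\dW(X,X')$ is the supremum of $|\E f(X)-\E f(X')|$ over all
$1$-Lipschitz functions $f$, and $\mathcal N$ denotes a standard normal random
variable. Put
\[
r=\min\{d,\,n-1-d\},\qquad v=\frac{d(n-1-d)}{n-1},\qquad t=\frac{n-1}{dn},
\]
and note that $r/2\le v\le r$.

\begin{theorem}\label{thm:mean}
Uniformly for $3\le d\le n-1$,
\[
\E Y=F(n,d)\,\exp\left(-\frac{3}{2n}
+O\left(\min\left\{\frac1{d^2},\,\frac{d^3}{n}\right\}\right)\right).
\]
In particular, $\E Y=\bigl(1+O(n^{-2/5})\bigr)F(n,d)$ for every $d$.
\end{theorem}

The new part is the bound $O(d^{-2})$. For $d\le n^{1/5}$ we simply quote the
bound $O(d^3/n)$ from~\cite{GIKM}. If $d/\sqrt n\to\infty$, the theorem shows
that $\E Y/F(n,d)-1\sim-3/(2n)$. We expect the relative error to be $O(1/n)$
for smaller degrees too, but we do not prove this.

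For fixed $d$, the result of~\cite{GKW,GIL} is that
\begin{equation}\label{eq:fixed}
\frac{Y}{\E Y}\darrow\prod_{j\ge3}(1+\zeta_j)^{Z_j}e^{-\lambda_j\zeta_j},
\qquad
\lambda_j=\frac{(d-1)^j}{2j},\quad
\zeta_j=-\frac{2(d-1)^j-1}{(d-1)^{2j}},
\end{equation}
where the $Z_j$ are independent Poisson variables with means $\lambda_j$. To
describe what happens when $d$ grows, define
\[
\sigma^2=\frac23\left(\frac{n-1-d}{dn}\right)^3,\qquad
Y_0=\frac{t}{n\,u_0^{\,n}\,(1-u_0^2)^{(v/2-1)n}},\qquad
u_0=\frac{2t}{1+\sqrt{1-4(v-1)t^2}}.
\]

\begin{theorem}\label{thm:normal}
Suppose that $r\to\infty$. Then $\Var Y\sim\sigma^2(\E Y)^2$ and
\[
\frac{Y-\E Y}{\sigma\,\E Y}\darrow\mathcal N,
\]
the Wasserstein distance between the two sides being $O(r^{-1/2})$. The same
holds with the explicit quantity $Y_0$ in place of $\E Y$.
\end{theorem}

\begin{theorem}\label{thm:poisson}
Suppose that $d=n-1-r$, where $r\ge2$ is fixed. Let $Z$ be a Poisson variable
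with mean $(r-1)^3/6$. Then
\[
\frac{n^3}{2}\left(\frac{Y}{\E Y}-1\right)\darrow Z-\E Z.
\]
\end{theorem}

If $r\le1$ then $Y$ is not random. Any sequence of degrees has a subsequence
on which $d$ is constant, or $n-d$ is constant, or $r\to\infty$. Hence
(\ref{eq:fixed}) and the last two theorems describe the fluctuations of $Y$ in
all cases. The three theorems above are proved in Section~\ref{s:trees}.

When $d$ is large, the fluctuations of $Y$ are caused by triangles, so we need
the following result. Asymptotic normality of $T$ was proved by
Gao~\cite{Gao} for $d\to\infty$ with $d=O(n^{1/2})$, and by Sah and
Sawhney~\cite{SS} for $r\ge n/\log n$.

\begin{theorem}\label{thm:triangles}
Uniformly for $r\ge1$,
\[
\dW\left(\frac{T-\E T}{\sqrt{v^3/6}},\ \mathcal N\right)=O(r^{-1/2}).
\]
\end{theorem}

The proof is given in Section~\ref{s:triangles}.

\subsection{Plan of attack}

Assume that $r\ge1$. Let $H=G$ and $\varepsilon=1$ if $r=d$. Otherwise let $H$
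be the complement of $G$, and let $\varepsilon=-1$. Then $H$ is a uniformly
random $r$-regular graph. Put $p=r/(n-1)\le1/2$ and $q=1-p$, so that $v=rq$.

Write $\one$ for the all-ones vector and $J=\one\one^{\mathsf T}$. Let $A$ be
the adjacency matrix of $H$, and define
\[
\bar A=J-I-A,\qquad B=A-p(J-I)=qA-p\bar A.
\]
Then $B\one=0$, $B_{ii}=0$ and $(B^2)_{ii}=v$ for all $i$. On $\one^\perp$, the
Laplacian of $G$ agrees with $t^{-1}I-\varepsilon B$. So the matrix tree
theorem gives
\begin{equation}\label{eq:MTT}
Y=n^{-1}t^{1-n}\det(I-\varepsilon tB).
\end{equation}
For matrices, $\|N\|$ is the operator norm and $\fro N$ is the Frobenius norm.
We write $N\cdot N'=\sum_{i,j}N_{ij}N'_{ij}$. Our main external tool is the
following bound.

\begin{theorem}[{\cite[Theorem 1.1]{CGJ}, \cite[Theorem A]{TY}}]\label{thm:gap}
For every $m>0$ there is a constant $K_m$ with the following property. If $n$
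is large enough and $1\le r\le n/2$, then with probability at least $1-n^{-m}$
all eigenvalues of a uniformly random $r$-regular graph on $n$ vertices, apart
from the largest, have absolute value at most $K_m\sqrt r$.
\end{theorem}

Since $B=A-(r/n)J+p(I-J/n)$, there is an absolute constant $K$ such that the
event
\[
\Omega=\{\|B\|\le K\sqrt r\,\}
\]
has probability at least $1-n^{-100}$. We write $\EO$ for expectation
conditional on $\Omega$.

We will compare the spectrum of $B$ with the Kesten--McKay law, whose degree
parameter we take to be the real number $v$. Let $c(x)=1+x+2x^2+\cdots$ be the
power series with $c=1+xc^2$. For complex $z$ with $|z|\ge10\sqrt{v+1}$, define
\[
u=\frac1z\,c\left(\frac{v-1}{z^2}\right),\qquad
g=\frac{u}{1-u^2}=\sum_{m\ge0}\frac{\nu_m(v)}{z^{m+1}},\qquad
\mu=\frac{u^2}{1-u^2}.
\]
Then $z=1/u+(v-1)u$, and it follows that
\begin{equation}\label{eq:KM}
zg=1+v\mu,\qquad g^2=\mu+\mu^2,\qquad |g|\le2/|z|,\qquad|\mu|\le2/|z|^2.
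\end{equation}
The coefficients $\nu_m(v)$ vanish for odd $m$, and $\nu_0=1$, $\nu_2=v$,
$\nu_4=2v^2-v$. It is well known that $\nu_m(d)$ counts the closed walks of
length $m$ from a given vertex of the infinite $d$-regular tree
(see~\cite{McKayEig}). Also define
\begin{equation}\label{eq:phi}
\phi(v,1/z)=-\sum_{m\ge1}\frac{\nu_m(v)}{mz^m}
=-\left(\frac v2-1\right)\log(1-u^2)-\log\bigl(1+(v-1)u^2\bigr).
\end{equation}
The last equality holds because both expressions vanish at infinity and have
derivative $g-1/z$. The random variables that we study are
\[
X_m=\tr B^m-n\,\nu_m(v).
\]
Note that $X_0=X_1=X_2=0$. The eigenvalues of $\varepsilon B$ on $\one^\perp$
are those of $G$ shifted by $d/(n-1)$, so $\varepsilon X_3-6T$ depends only on
$n$ and $d$.

In Section~\ref{s:switch} we count switchings. In Section~\ref{s:traces} we use
them to bound linear combinations of the $X_m$, uniformly in the degree. In
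Section~\ref{s:triangles} we show that $X_3$ is close to normal. Finally, in
Section~\ref{s:trees} we expand the logarithm of (\ref{eq:MTT}) and find that
$X_3$ dominates its fluctuations.

The idea of using switchings to obtain a self-consistent equation for the
resolvent comes from Bauerschmidt, Knowles and Yau~\cite{BKY}, and was
developed in~\cite{BHKY,He}. Switchings were combined with Stein's method by
Johnson~\cite{Johnson}, and the spectral approach to spanning trees in regular
graphs goes back to McKay~\cite{McKay81,McKay83}. We need the resolvent only
well away from the spectrum, and only in mean square. This is what allows one
argument to cover all degrees.

\section{Switchings}\label{s:switch}

A \emph{switching} in $H$ is a tuple $s=(i,j,k,l)$ of vertices with
$A_{ij}A_{kl}\bar A_{ik}\bar A_{jl}=1$. The four vertices are necessarily
distinct. Let $H^s$ be obtained by replacing the edges $ij,kl$ by $ik,jl$.
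Then $\bar s=(i,k,j,l)$ is a switching in $H^s$ which returns it to $H$.

Let $\Sw$ be the set of switchings in $H$. We write $\sum_s$ for a sum over
$\Sw$ and $\av{\cdot}$ for an average over $\Sw$. In such expressions,
$i,j,k,l$ always denote the entries of $s$. The set $\Sw$ is invariant under
\begin{equation}\label{eq:sym}
(i,j,k,l)\mapsto(j,i,l,k)\qquad\text{and}\qquad(i,j,k,l)\mapsto(k,l,i,j),
\end{equation}
and we use these symmetries freely. For any function $f$ of the graph, write
$f^s=f(H^s)$ and $\nabla f=f^s-f$. If $e_1,\dots,e_n$ is the standard basis,
then
\begin{equation}\label{eq:Delta}
\nabla B=-(xy^{\mathsf T}+yx^{\mathsf T}),\qquad\text{where }\
x=e_i-e_l,\quad y=e_j-e_k.
\end{equation}
In particular, $\|\nabla B\|=2$. Let $\Omega^+$ be the set of graphs which lie
in $\Omega$ or can be switched into $\Omega$. On $\Omega^+$ we have
$\|B\|\le(K+2)\sqrt r$.

\begin{lemma}\label{lem:reverse}
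Suppose that $\Psi(H,s)$ is defined, and is $O(n^{50})$, whenever $H$ or $H^s$
lies in $\Omega$. Then
\[
\EO\sum_s\Psi(H,s)=\EO\sum_s\Psi(H^s,\bar s)+O(n^{-40}).
\]
\end{lemma}

\begin{proof}
The map $(H,s)\mapsto(H^s,\bar s)$ is an involution. So the pairs with
$H,H^s\in\Omega$ contribute equally to the two sides. Also, the number of pairs
with $H^s\notin\Omega$ is at most $n^4$ times the number of graphs outside
$\Omega$.
\end{proof}

Next we count switchings through given vertices. Define
\begin{gather*}
\gamma=\frac{r(n-1-r)}{n}=\Theta(r),\qquad\kappa=(n-1)\gamma=\Theta(nr),\\
Q=(I-J/n)(B-pI)(B+qI),\qquad P=(B-pI)Q.
\end{gather*}
On $\Omega$ we have $\|Q\|=O(r)$ and $\|P\|=O(r^{3/2})$.

\begin{lemma}\label{lem:count}
Let $H\in\Omega$, and let $N$ be any complex $n\times n$ matrix.
\begin{enumerate}
\item[\textup{(a)}] We have $|\Sw|=(1+O(1/n))\,\kappa nv=\Theta(n^2r^2)$. Each
vertex occurs as $i$ in $(1+O(1/n))|\Sw|/n$ switchings. Each oriented edge
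occurs as $(i,j)$ in $\Theta(nr)$ switchings.
\item[\textup{(b)}] Both $\av{|N_{ik}|^2}$ and $\av{|N_{il}|^2}$ are
$O(\fro N^2/n^2)$.
\item[\textup{(c)}] We have $\sum_sN_{il}=\sum_{a,b}(\gamma-Q_{ab})^2N_{ab}$ and
$\sum_sN_{ik}=\sum_{a,b}\bar A_{ab}(\kappa p-P_{ab})N_{ab}$.
\item[\textup{(d)}] We have
\[
\sum_s(N_{ij}-N_{ik})=\kappa\,B\cdot N+\sum_{a\ne b}P_{ab}N_{ab}
+\sum_{a,b}A_{ab}Q_{ab}N_{ab},
\]
and the last two sums are $O(n^{1/2}r^{3/2}\fro N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\one^\perp$ we have $A=B-pI$ and $\bar A=-(B+qI)$. Hence
\begin{equation}\label{eq:products}
A\bar A=\bar AA=\gamma J-Q,\qquad A\bar AA=\kappa pJ-P,\qquad
\bar AA\bar A=\kappa qJ+P+Q.
\end{equation}
The number of switchings with a given $i$ is
$((A\bar A)^2)_{ii}=\gamma^2n+O(r^2)$, and $\gamma^2n=\kappa v$. The numbers
with a given $(i,j)$, a given $(i,k)$ and a given $(i,l)$ are
\[
A_{ij}(\bar AA\bar A)_{ij},\qquad\bar A_{ik}(A\bar AA)_{ik},\qquad
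\bigl((A\bar A)_{il}\bigr)^2,
\]
respectively. The last two are at most $r^2$. All the claims now follow from
(\ref{eq:products}), using $qA-p\bar A=B$ and the Cauchy--Schwarz inequality
for (d).
\end{proof}

\section{Traces of powers}\label{s:traces}

Let $\varrho=L\sqrt r$, where $L\ge\max\{100,\,2K+4\}$ is an absolute constant
to be chosen in Lemma~\ref{lem:local}. Until that lemma has been proved,
implied constants do not depend on $L$. For $H\in\Omega^+$ and $|z|\ge\varrho$,
define
\[
R=(zI-B)^{-1},\qquad E=R-gI-\mu B,\qquad
\Lambda(z)=1+\sum_{a,b}A_{ab}|E_{ab}|^2.
\]
Then $\|R\|\le2/|z|$ and $\|E\|=O(1/|z|)$. We will see that $\Lambda$, which
measures the error $E$ on the edges of $H$, controls everything else.

Let $H\in\Omega$ and $|z|=\varrho$. The diagonal entries of $zR=I+BR$, together
with (\ref{eq:KM}), give $zE_{aa}=(BE)_{aa}$. Since $E\one=(1/z-g)\one$, this
says that
\[
(z-p)E_{aa}=\sum_bA_{ab}E_{ab}+p\,(g-1/z).
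\]
By Cauchy--Schwarz, $\sum_a|E_{aa}|^2=O(\Lambda)$. Also $\fro R^2$ and
$\fro E^2$ are $O(n/r)$. So Lemma~\ref{lem:count}(a,b) gives
\begin{equation}\label{eq:averages}
\av{|E_{ii}|^2}=O\left(\frac\Lambda n\right),\qquad
\av{|E_{ij}|^2}=O\left(\frac{\Lambda}{nr}\right),\qquad
\av{|E_{ik}|^2+|R_{il}|^2}=O\left(\frac1{nr}\right).
\end{equation}

For a switching $s$, let $V$ be the $n\times2$ matrix with columns $x,y$, and
let $\Gamma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then
$zI-B^s=zI-B+V\Gamma V^{\mathsf T}$. Since $x^{\mathsf T}y=0$ and
$x^{\mathsf T}By=2$, we have
\[
M:=V^{\mathsf T}RV=
\begin{pmatrix}2g+\beta_1&2\mu+\alpha\\2\mu+\alpha&2g+\beta_2\end{pmatrix},
\]
where
\[
\alpha=E_{ij}+E_{kl}-E_{ik}-E_{jl},\qquad
\beta_1=E_{ii}+E_{ll}-2R_{il},\qquad
\beta_2=E_{jj}+E_{kk}-2R_{jk}.
\]

We now bound the expectation of $\Lambda$, allowing a slowly varying weight.

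\begin{lemma}\label{lem:local}
The constant $L$ can be chosen so that the following holds. Let
$w:\Omega^+\to[1,n^{20}]$ satisfy $w^s\le3w$ for all $H\in\Omega$ and
$s\in\Sw$. Then $\EO[w\Lambda(z)]=O(\EO w)$ for $|z|=\varrho$.
\end{lemma}

\begin{proof}
Let $H\in\Omega$. By the Woodbury identity,
\begin{equation}\label{eq:woodbury}
\nabla R_{ik}=-(e_i^{\mathsf T}RV)\,(\Gamma+M)^{-1}\,(V^{\mathsf T}Re_k),
\end{equation}
where
\begin{align*}
e_i^{\mathsf T}RV&=(g+E_{ii}-R_{il},\ \ \mu+E_{ij}-E_{ik}),\\
(V^{\mathsf T}Re_k)^{\mathsf T}&=(-\mu+E_{ik}-E_{kl},\ \ -g-E_{kk}+R_{jk}).
\end{align*}
Let $\eta_s$ be the sum of the absolute values of the ten quantities
\[
E_{ii},\ E_{jj},\ E_{kk},\ E_{ll},\ E_{ij},\ E_{kl},\ E_{ik},\ E_{jl},\
R_{il},\ R_{jk}.
\]
By (\ref{eq:averages}), $\av{\eta_s^2}=O(\Lambda/n)$. Suppose we replace all
ten by zero. Then $\det(\Gamma+M)=4g^2-(1+2\mu)^2=-1$, and the right side of
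(\ref{eq:woodbury}) becomes
\[
\begin{pmatrix}g&\mu\end{pmatrix}
\begin{pmatrix}-2g&1+2\mu\\1+2\mu&-2g\end{pmatrix}
\begin{pmatrix}\mu\\g\end{pmatrix}
=(1-2\mu)g^2+\mu^2+2\mu^3=\mu.
\]
Both before and after the replacement, the two vectors in (\ref{eq:woodbury})
have norm $O(1/\varrho)$, and $\|M\|\le1/2$. Therefore
$\nabla R_{ik}=\mu+O(\eta_s/\varrho)$. As $\nabla B_{ik}=1$, we get
$E^s_{ik}=E_{ik}+O(\eta_s/\varrho)$, and so
\[
\av{|E^s_{ik}|^2}=O\left(\frac{1+\Lambda/L^2}{nr}\right).
\]
By Lemma~\ref{lem:count}(a), $\Lambda-1=O(1/(nr))\sum_s|E_{ij}|^2$. Applying
Lemma~\ref{lem:reverse} with $\Psi=w|E_{ij}|^2$ gives
\[
\EO[w(\Lambda-1)]
=O\left(\frac1{nr}\,\EO\sum_sw^s|E_{ik}^s|^2+n^{-40}\right)
=O\left(\EO w+\frac{\EO[w\Lambda]}{L^2}\right).
\]
If $L$ is large enough, the last term can be absorbed into the left side.
\end{proof}

From now on $L$ is fixed. Consider the functions
\[
X(z)=\tr R-ng=\sum_{m\ge3}\frac{X_m}{z^{m+1}},\qquad
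D_s(z)=\frac{\det(zI-B^s)}{\det(zI-B)}=\det(I+\Gamma M).
\]
Since $\|M\|\le4/|z|$, we have $|D_s-1|\le1/2$. The principal logarithm
therefore satisfies $|\log D_s|\le1$ and
\begin{equation}\label{eq:logD}
\log D_s(z)=-\sum_{m\ge3}\frac{\nabla X_m}{mz^m}.
\end{equation}
It changes sign when $(H,s)$ is replaced by $(H^s,\bar s)$. The next lemma
expresses $X(z)$ through the average of this antisymmetric quantity. Define
\[
U(z)=(1+2\mu)z-2vg,\qquad\theta_s(z)=\beta_1\beta_2-4R_{il}R_{jk}.
\]
By (\ref{eq:KM}), $|U(z)|\ge|z|/2$ for $|z|\ge\varrho$.

\begin{lemma}\label{lem:loop}
Let $H\in\Omega$ and $|z|=\varrho$. Then $\av{|\log D_s|^2}=O(\Lambda/(nr))$,
$\av{|\theta_s|}=O(\Lambda/n)$, and
\[
U(z)X(z)=\frac{nv}{4}\av{\log D_s+\theta_s}+O(\Lambda).
\]
\end{lemma}

\begin{proof}
Using $(1+2\mu)^2-4g^2=1$, we have
\[
D_s-1=2(1+2\mu)\alpha-2g(\beta_1+\beta_2)+\alpha^2-\beta_1\beta_2.
\]
Here $\alpha,\beta_1,\beta_2$ and $g$ are $O(r^{-1/2})$, so
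$|D_s-1|=O\bigl(|\alpha|+r^{-1/2}(|\beta_1|+|\beta_2|)\bigr)$. The first two
claims now follow from (\ref{eq:averages}). Since
$\log D_s=D_s-1+O(|D_s-1|^2)$ and $\av{|R_{il}R_{jk}|}=O(1/(nr))$, we also
obtain
\begin{equation}\label{eq:linear}
\av{\log D_s+\theta_s}=2(1+2\mu)\av\alpha-4g\av{\beta_1}
+O\left(\frac\Lambda{nr}\right).
\end{equation}
It remains to find the two averages on the right.

By Lemma~\ref{lem:count}(d),
$\sum_sx^{\mathsf T}Ry=2\sum_s(R_{ij}-R_{ik})=2\kappa\tr(BR)+O(nr)$. Moreover
$\tr(BR)=O(n)$ and $\tr(BR)=z\tr R-n=nv\mu+zX(z)$. Dividing by $|\Sw|$ gives
\[
\av\alpha=\frac{2zX(z)}{nv}+O\left(\frac1{nr}\right).
\]
By Lemma~\ref{lem:count}(a), $\av{E_{ii}}=X(z)/n+O(1/(n\sqrt r))$. By
Lemma~\ref{lem:count}(c) and the identity $R\one=\one/z$,
\[
\sum_sR_{il}=\frac{\gamma^2n}{z}-2\gamma\tr(QR)+O\bigl(\fro Q^2\|R\|\bigr)
=O(nr^{3/2}).
\]
Hence $\av{\beta_1}=2X(z)/n+O(1/(n\sqrt r))$. Substituting into
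(\ref{eq:linear}) and multiplying by $nv/4$ completes the proof.
\end{proof}

Our bound on $\theta_s$ is too weak by a factor of $r$ to be absorbed into the
error term. However, $\theta_s$ decays so quickly at infinity that it has no
effect on $X_3$, $X_4$ or $X_5$. This explains the form of the following
lemma, which is the main result of the section.

\begin{lemma}\label{lem:traces}
Let $Z=\sum_{m\ge3}a_mX_m$, where the real numbers $a_m$ satisfy
\begin{equation}\label{eq:norm}
\sum_{m=3}^5m|a_m|\varrho^m+r\sum_{m\ge6}m|a_m|\varrho^m\le1.
\end{equation}
Then
\[
\EO\exp\bigl(\min\{|Z|,\,20\log n\}\bigr)=O(1),\qquad\EO Z^4=O(1),\qquad
\EO\av{(\nabla Z)^2}=O\left(\frac1{nr}\right).
\]
\end{lemma}

\begin{proof}
On $\Omega^+$ we have $X_m=O(n\varrho^m)$, so $Z$ is well defined and
$Z=O(n)$. All integrals below are over the circle $|z|=\varrho$, and
$\bar\Lambda$ denotes the mean of $\Lambda(z)$ over this circle. Let
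$a(z)=\sum_ma_mz^m$ and $H\in\Omega$. By (\ref{eq:logD}),
\[
Z=\cint a(z)X(z)\,dz,\qquad\nabla Z=-\cint a'(z)\log D_s(z)\,dz.
\]
Also define
\[
\psi_s=\cint\frac{a(z)}{U(z)}\log D_s(z)\,dz.
\]
By (\ref{eq:norm}) and Lemma~\ref{lem:loop}, we have $|\nabla Z|\le1$,
$\psi_s=O(1)$, and
\begin{equation}\label{eq:grad}
\av{(\nabla Z)^2+|\psi_s|^2}=O\left(\frac{\bar\Lambda}{nr}\right).
\end{equation}
Lemma~\ref{lem:local} with $w=1$ now gives the third claim.

For fixed $H$, let $z\to\infty$. Then $R_{il}$ and $R_{jk}$ are $O(|z|^{-2})$.
The diagonal entries of $E$ are $O(|z|^{-4})$, because $B_{ii}=0$ and
$(B^2)_{ii}=v$. Each term of $\theta_s$ is a diagonal entry of $E$ multiplied
by another such entry, or by $R_{il}$ or $R_{jk}$. So $\theta_s=O(|z|^{-6})$,
and
\[
\oint\frac{z^m\theta_s(z)}{U(z)}\,dz=0\qquad\text{for }m\le5.
\]
For $m\ge6$ we use $nv\av{|\theta_s|}=O(r\Lambda)$ and the factor $r$ in
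(\ref{eq:norm}). Thus Lemma~\ref{lem:loop} gives
\begin{equation}\label{eq:Zpsi}
Z=\frac{nv}4\av{\psi_s}+O(\bar\Lambda)
=\frac1{4\kappa}\sum_s\psi_s+O(\bar\Lambda),
\end{equation}
where the second step uses Lemma~\ref{lem:count}(a) and (\ref{eq:grad}).

Now let
\[
w=\exp\bigl(\min\{|Z|,\,20\log n\}\bigr),\qquad
h=w\max\{-1,\,\min\{1,Z\}\}.
\]
As $|\nabla Z|\le1$, the weight $w$ satisfies the conditions of
Lemma~\ref{lem:local}, and $\nabla h=O(w|\nabla Z|)$. Since $\psi_s$ changes
sign under $(H,s)\mapsto(H^s,\bar s)$, Lemma~\ref{lem:reverse} gives
\[
\EO\sum_sh\psi_s=-\frac12\,\EO\sum_s\psi_s\nabla h+O(n^{-40})
=O\bigl(nr\,\EO[w\bar\Lambda]\bigr),
\]
by (\ref{eq:grad}). Multiply (\ref{eq:Zpsi}) by $h$ and use $hZ\ge w(|Z|-1)$.
With Lemma~\ref{lem:local}, this shows that
\[
\EO[w|Z|]\le K'\,\EO w
\]
for an absolute constant $K'$. Hence the event $|Z|>2K'$ contributes at most
half of $\EO w$, and so $\EO w\le2e^{2K'}$. This is the first claim. It implies
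that $\Pr(|Z|>20\log n\mid\Omega)=O(n^{-20})$, and the second claim follows
because $Z=O(n)$.
\end{proof}

\section{The number of triangles}\label{s:triangles}

Write $W=X_3=\tr B^3$ and $\omega=\sqrt{6v^3}$. Our aim is to show that
\begin{equation}\label{eq:Wnormal}
\dW(W/\omega,\,\mathcal N)=O(r^{-1/2}).
\end{equation}
We use Stein's method in the following form (see~\cite[Theorem 3.1]{Ross}):
for an integrable random variable $X$, the distance $\dW(X,\mathcal N)$ is at
most the supremum of $|\E[f'(X)-Xf(X)]|$ over all $f$ for which $|f|$, $|f'|$
and the Lipschitz constant of $f'$ are at most $2$.

Throughout this section we work on $\Omega$. Let $C=B^2-vI$. This matrix has
zero diagonal, $C\one=-v\one$ and $W=B\cdot C$. Its entries are $O(r)$, and
$\fro C^2=O(nr^2)$. By (\ref{eq:Delta}) we have
$(\nabla B)^2=2(xx^{\mathsf T}+yy^{\mathsf T})$, and a direct expansion gives
\begin{align}
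\nabla C_{ik}&=-(B_{il}+B_{jk}),\label{eq:gradC}\\
\nabla W&=6(C_{ik}+C_{jl}-C_{ij}-C_{kl})-12(B_{il}+B_{jk}).\label{eq:gradW}
\end{align}
In particular, $\nabla W=O(r)$. By Lemma~\ref{lem:count}(b) and
Lemma~\ref{lem:traces},
\begin{equation}\label{eq:sizes}
\av{C_{ik}^2}=O\left(\frac{r^2}n\right),\qquad
\av{B_{il}^2}=O\left(\frac rn\right),\qquad
\EO\av{(\nabla W)^2}=O\left(\frac{r^2}n\right),
\end{equation}
and $\EO|X_m|=O(r^{m/2})$ for $m=3,4,5$.

Let $h$ be a scalar function and $N$ a matrix-valued function of $H$, such that
$h$ and the entries of $N$ are $O(n^{10})$. Lemma~\ref{lem:reverse} gives
\begin{equation}\label{eq:ibp}
\EO\Bigl[h\sum_s(N_{ij}-N_{ik})\Bigr]=\EO\sum_s\nabla(hN_{ik})+O(n^{-40}).
\end{equation}
We first apply this crudely, to dispose of two error terms.

\begin{lemma}\label{lem:errors}
Let $h$ be a function of $H$ with $h=O(1)$ on $\Omega^+$ and
$\nabla h=O(r^{-1/2})$ on $\Omega$. Let $\boldsymbol b$ be the vector with
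entries $b_a=(B^3)_{aa}$. Then
\[
\EO\Bigl[h\sum_{a,a'}B_{aa'}C_{aa'}^2\Bigr]=O(r^{5/2}),\qquad
\EO\|\boldsymbol b\|^2=O(n^{1/2}r^3).
\]
\end{lemma}

\begin{proof}
By (\ref{eq:ibp}) and Lemma~\ref{lem:count}(d),
\[
\EO[h\,B\cdot N]=O\Bigl(nr\,\EO\av{|\nabla(hN_{ik})|}
+(r/n)^{1/2}\,\EO\fro N+n^{-40}\Bigr).
\]
For the first claim take $N_{aa'}=C_{aa'}^2$, so that $\fro N=O(n^{1/2}r^2)$.
Then
\[
\nabla(hN_{ik})=O\bigl(r^{-1/2}C_{ik}^2+|C_{ik}\nabla C_{ik}|
+(\nabla C_{ik})^2\bigr).
\]
The average of the right side is $O(r^{3/2}/n)$, by (\ref{eq:gradC}) and
(\ref{eq:sizes}).

For the second claim take $h=1$ and $N_{aa'}=b_aC_{aa'}$, so that
$B\cdot N=\|\boldsymbol b\|^2$. We have $b_a=O(r^{3/2})$ and
$\nabla b_a=O(r)$. Hence $\fro N=O(n^{1/2}r^{5/2})$ and
$\nabla N_{ik}=O(r|C_{ik}|+r^{3/2}|\nabla C_{ik}|)$. The last expression has
average $O(r^2n^{-1/2})$.
\end{proof}

The next lemma supplies the variance.

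\begin{lemma}\label{lem:variance}
With $h$ as in Lemma~\ref{lem:errors},
\[
\EO\Bigl[h\sum_sC_{ik}\nabla W\Bigr]=\kappa\omega^2\,\EO h+O(nr^{7/2}).
\]
\end{lemma}

\begin{proof}
By (\ref{eq:gradW}), (\ref{eq:sizes}) and the symmetries (\ref{eq:sym}),
\[
\sum_sC_{ik}\nabla W=6\sum_sC_{ik}^2+6\sum_sC_{ik}C_{jl}
-12\sum_sC_{ik}C_{ij}+O(nr^{7/2}).
\]
We first bound the two mixed sums. Let $N$ and $N'$ be the entrywise products
of $C$ with $\bar A$ and with $A$, respectively. Their row sums are
$(N\one)_a=-b_a-qv$ and $(N'\one)_a=b_a-pv$. By (\ref{eq:products}),
\[
\sum_sC_{ik}C_{ij}=\tr(N'\bar AAN)
=\gamma\,(N'\one)^{\mathsf T}(N\one)-\tr(N'QN)
=O(r\|\boldsymbol b\|^2+nr^3).
\]
Write $A=(r/n)J+A_0$, so that $\|A_0\|=O(\sqrt r)$. Then
\begin{align*}
\sum_sC_{ik}C_{jl}=\tr(ANAN)
&=\frac{r^2}{n^2}(\one^{\mathsf T}N\one)^2
+\frac{2r}n(N\one)^{\mathsf T}A_0(N\one)+\tr(A_0NA_0N)\\
&=O(r\|\boldsymbol b\|^2+nr^3).
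\end{align*}
By Lemma~\ref{lem:errors}, both bounds have expectation $O(nr^{7/2})$.

For the main term, Lemma~\ref{lem:count}(c) and $\bar A=q(J-I)-B$ give
\[
\sum_sC_{ik}^2=\kappa p\Bigl(q\fro C^2-\sum_{a,a'}B_{aa'}C_{aa'}^2\Bigr)
+O(nr^{7/2}).
\]
Here $\fro C^2=nv^2-nv+X_4$ and $\kappa p=O(r^2)$, while
$\kappa pq\,nv^2=\kappa v^3+O(r^4)$. Multiply by $h$ and take expectations.
Lemma~\ref{lem:errors} and the bound on $\EO|X_4|$ show that the result is
$\kappa v^3\,\EO h+O(nr^{7/2})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
Let $f$ be as in Stein's method, and put $h=f(W/\omega)$ and
$h_1=f'(W/\omega)$. Both satisfy the conditions of Lemma~\ref{lem:errors},
since $\nabla W=O(r)$. We apply (\ref{eq:ibp}) with $N=C$.

Consider the left side. The matrix $PC-(B^5-vB^3)$ has norm $O(r^2)$, so
$P\cdot C=X_5-vW+O(nr^2)$. Also $\fro Q\fro C=O(nr^2)$. By
Lemma~\ref{lem:count}(d), the left side of (\ref{eq:ibp}) equals
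$\kappa\,\EO[Wh]+O(nr^2)$.

On the right side, expand
\[
\nabla(hC_{ik})=h\,\nabla C_{ik}+\nabla h\,\nabla C_{ik}+C_{ik}\nabla h.
\]
By (\ref{eq:gradC}) and Lemma~\ref{lem:count}(c),
\[
\sum_s\nabla C_{ik}=4\gamma\tr(QB)+O(\fro Q^2)=O(r|W|+nr^2),
\]
so the first term contributes $O(nr^2)$. The second term also contributes
$O(nr^2)$, by (\ref{eq:sizes}), Cauchy--Schwarz and the bound
$|\nabla h|\le2|\nabla W|/\omega$. In the third term, substitute
\[
\nabla h=h_1\nabla W/\omega+O\bigl((\nabla W)^2/r^3\bigr).
\]
As $C_{ik}=O(r)$, the error contributes $O(nr^2)$ by (\ref{eq:sizes}).
Lemma~\ref{lem:variance} now shows that the right side of (\ref{eq:ibp}) equals
$\kappa\omega\,\EO h_1+O(nr^2)$.

Dividing both sides by $\kappa\omega$, we obtain
\[
\EO\bigl[f'(W/\omega)-(W/\omega)f(W/\omega)\bigr]=O(r^{-1/2}).
\]
We may drop the conditioning on $\Omega$, because $|W|\le n^3$ always. This
proves (\ref{eq:Wnormal}). Taking the identity as the test function gives
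\begin{equation}\label{eq:EW}
\E W=O(r).
\end{equation}
Since $W-\E W=6\varepsilon(T-\E T)$, the theorem follows.
\end{proof}

\section{The number of spanning trees}\label{s:trees}

Unless stated otherwise, in this section $d\ge d_0$, where $d_0$ is a
sufficiently large absolute constant. By (\ref{eq:phi}),
\begin{equation}\label{eq:Y0}
Y_0=n^{-1}t^{1-n}e^{n\phi(v,t)},\qquad
d\,e^{\phi(d,1/d)}=\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}.
\end{equation}
(For the second identity, note that $u=1/(d-1)$ when $v=z=d$.) We begin with
two deterministic estimates, in which $r=0$ is allowed.

\begin{lemma}\label{lem:compare}
We have $\log Y_0=\log F(n,d)-3/(2n)+O(d^{-2})$.
\end{lemma}

\begin{proof}
Put $\xi_1=vt^2$ and $\xi_2=t^2$, and write $c=c(\xi_1-\xi_2)$. By
(\ref{eq:phi}),
\[
\phi(v,t)=-\left(\frac{\xi_1}{2\xi_2}-1\right)\log(1-\xi_2c^2)-\log c.
\]
This is an analytic function of $(\xi_1,\xi_2)$ near the origin. Its Taylor
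series is $-\xi_1/2-\xi_1^2/2+\xi_1\xi_2/4$ plus terms of degree at least $3$.
The pair $(d,1/d)$ corresponds to the point $(1/d,1/d^2)$, while $(v,t)$
corresponds to
\[
\xi_1=\frac1d-\frac1n-\frac2{dn}+\frac1{n^2}+\frac1{dn^2},\qquad
\xi_2=\frac1{d^2}+O\left(\frac1{d^2n}\right).
\]
Between these two points, $\xi_1\xi_2$ and the terms of degree at least $3$
change by $O(1/(d^2n))$. Therefore
\begin{align*}
n\phi(v,t)-n\phi(d,1/d)
&=-\frac n2\left(\xi_1-\frac1d\right)-\frac n2\left(\xi_1^2-\frac1{d^2}\right)
+O(d^{-2})\\
&=\frac12+\frac2d-\frac1n+O(d^{-2}).
\end{align*}
By (\ref{eq:F}) and (\ref{eq:Y0}),
\begin{align*}
\log Y_0&=-\log n+(n-1)\log d+1-\frac1{2n}+n\phi(v,t)+O(n^{-2}),\\
\log F(n,d)&=-\log n+(n-1)\log d+\frac32+\frac2d+n\phi(d,1/d)+O(d^{-2}).
\end{align*}
Subtracting gives the result.
\end{proof}

The next bound is a weak form of a theorem of McKay~\cite{McKay83}. We include
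a proof because we need it uniformly in $d$.

\begin{lemma}\label{lem:upper}
Every $d$-regular graph on $n$ vertices has $O(nY_0)$ spanning trees.
\end{lemma}

\begin{proof}
Let $A_G$ be the adjacency matrix and let $z=d(1+1/n)$. By the matrix tree
theorem, the number of spanning trees is at most
\[
\frac{\det(zI-A_G)}{n(z-d)}=\frac{\det(zI-A_G)}d.
\]
The graph is covered by the infinite $d$-regular tree, so
$\tr A_G^m\ge n\nu_m(d)$ for all $m$. Hence
\[
\log\det(zI-A_G)\le n\bigl(\log z+\phi(d,1/z)\bigr)
\le n\bigl(\log d+\phi(d,1/d)\bigr)+2.
\]
The last step holds because the derivative of $\log z+\phi(d,1/z)$ is at most
$2/d$ for $z\ge d$, by (\ref{eq:KM}). By (\ref{eq:F}) and (\ref{eq:Y0}), the
number of spanning trees is $O(nF(n,d))$. Now apply Lemma~\ref{lem:compare}.
\end{proof}

We can now approximate $Y$ by a linear function of the number of triangles.
Write $\|X\|_2=(\E X^2)^{1/2}$.

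\begin{lemma}\label{lem:main}
If $d\ge d_0$ and $r\ge1$, then $\E Y=\bigl(1+O(r/d^3)\bigr)Y_0$ and
\[
\left\|\frac Y{\E Y}-1+2t^3(T-\E T)\right\|_2=O\left(\frac{r^2}{d^4}\right).
\]
\end{lemma}

\begin{proof}
We may assume that $t\varrho\le L/\sqrt d\le1/2$. On $\Omega$, equations
(\ref{eq:MTT}), (\ref{eq:phi}) and (\ref{eq:Y0}) give $Y/Y_0=e^{\Xi}$, where
\[
\Xi=-\frac{\varepsilon t^3}3\,W-\Xi',\qquad
\Xi'=\sum_{m\ge4}\frac{(\varepsilon t)^m}m\,X_m.
\]
For the coefficients of $\Xi'$, the left side of (\ref{eq:norm}) is
$O(r^2/d^4+r^4/d^6)=O(r^2/d^4)$. By Lemma~\ref{lem:traces},
$\EO[(\Xi')^2]=O(r^4/d^8)$.

Similarly, $Z=\Xi/\delta$ satisfies (\ref{eq:norm}) for some
$\delta=\Theta(r^{3/2}/d^3)$, and we may assume that $\delta\le1/4$. Let
$\Omega'$ be the event that $\Omega$ holds and $|Z|\le20\log n$. On $\Omega'$,
\[
|e^\Xi-1-\Xi|^2\le\delta^4Z^4e^{|Z|/2}
=O\bigl(\delta^4\exp(\min\{|Z|,\,20\log n\})\bigr).
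\]
By Lemma~\ref{lem:traces}, this contributes $O(\delta^4)=O(r^4/d^8)$ in
expectation. The same lemma shows that $\Omega'$ fails with probability
$O(n^{-20})$. When it fails, we use $|W|\le n^3$ and the bound $Y/Y_0=O(n)$
from Lemma~\ref{lem:upper}. Altogether,
\begin{equation}\label{eq:L2}
\left\|\frac Y{Y_0}-1+\frac{\varepsilon t^3}3\,W\right\|_2
=O\left(\frac{r^2}{d^4}\right).
\end{equation}
Together with (\ref{eq:EW}), this gives the first claim.

Subtracting the mean in (\ref{eq:L2}) shows that
$\|(Y-\E Y)/Y_0+2t^3(T-\E T)\|_2=O(r^2/d^4)$. Lemma~\ref{lem:traces} gives
$\|T-\E T\|_2=O(r^{3/2})$. So the first claim allows us to replace $Y_0$ by
$\E Y$, at a cost of $O(r^{5/2}/d^6)$.
\end{proof}

The remaining theorems follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
First suppose that $d>n^{1/5}$, so that $d\ge d_0$ and $d^{-2}<d^3/n$. If
$r\ge1$, combine Lemmas~\ref{lem:compare} and~\ref{lem:main}, noting that
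$r/d^3\le d^{-2}$. If $r=0$ then $Y=n^{n-2}=Y_0$, and Lemma~\ref{lem:compare}
suffices.

Now suppose that $3\le d\le n^{1/5}$. For regular degrees,
\cite[Theorem 1.1]{GIKM} states that $\E Y=F(n,d)\exp(O(d^3/n))$ whenever
$d^4\le(d-2)n$. This is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
We have $2t^3\sqrt{v^3/6}=(1+O(1/n))\,\sigma$ and
$\sigma=\Theta(r^{3/2}/d^3)$. Hence both $r^2/d^4$ and $r/d^3$ are
$O(\sigma r^{-1/2})$. By Lemma~\ref{lem:main},
\[
\left\|\frac{Y-\E Y}{\sigma\,\E Y}+\frac{T-\E T}{\sqrt{v^3/6}}\right\|_2
=O(r^{-1/2}),
\]
and the bound on the Wasserstein distance follows from
Theorem~\ref{thm:triangles}. By Lemma~\ref{lem:traces}, the normalised triangle
count has bounded fourth moment. Its variance therefore tends to $1$, which
gives $\Var Y\sim\sigma^2(\E Y)^2$. Finally,
$\E Y=(1+O(\sigma r^{-1/2}))Y_0$, so $\E Y$ may be replaced by $Y_0$
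throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Here $t\sim1/n$ and $H$ is the complement of $G$. Let $T_H$ be the number of
triangles in $H$. Then $T_H-\E T_H=(W-\E W)/6=-(T-\E T)$, so
Lemma~\ref{lem:main} gives
\[
\left\|\frac1{2t^3}\left(\frac Y{\E Y}-1\right)-(T_H-\E T_H)\right\|_2
=O\left(\frac{r^2}n\right).
\]
For fixed $r\ge2$, the number of triangles in a uniformly random $r$-regular
graph converges in distribution to a Poisson variable with mean
$(r-1)^3/6$~\cite{Bollobas,Wormald}. Since $\Var T_H=O(r^3)$ is bounded, the
mean converges as well, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHKY} R.~Bauerschmidt, J.~Huang, A.~Knowles and H.-T.~Yau, Edge
rigidity and universality of random regular graphs of intermediate degree,
\emph{Geom. Funct. Anal.} 30 (2020), 693--769.

\bibitem{BKY} R.~Bauerschmidt, A.~Knowles and H.-T.~Yau, Local semicircle law
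for random regular graphs, \emph{Comm. Pure Appl. Math.} 70 (2017),
1898--1960.

\bibitem{Bollobas} B.~Bollob\'as, A probabilistic proof of an asymptotic
formula for the number of labelled regular graphs, \emph{European J. Combin.}
1 (1980), 311--316.

\bibitem{CGJ} N.~Cook, L.~Goldstein and T.~Johnson, Size biased couplings and
the spectral gap for random regular graphs, \emph{Ann. Probab.} 46 (2018),
72--125.

\bibitem{Gao} P.~Gao, Triangles and subgraph probabilities in random regular
graphs, arXiv:2012.01492.

\bibitem{GIKM} C.~Greenhill, M.~Isaev, M.~Kwan and B.~D.~McKay, The average
number of spanning trees in sparse graphs with given degrees, \emph{European
J. Combin.} 63 (2017), 6--25.

\bibitem{GIL} C.~Greenhill, M.~Isaev and G.~Liang, Spanning trees in random
regular uniform hypergraphs, \emph{Combin. Probab. Comput.} 31 (2022), 29--53.

\bibitem{GIM} C.~Greenhill, M.~Isaev and B.~D.~McKay, Subgraph counts for dense
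random graphs with specified degrees, \emph{Combin. Probab. Comput.} 30 (2021),
460--497.

\bibitem{GKW} C.~Greenhill, M.~Kwan and D.~Wind, On the number of spanning
trees in random regular graphs, \emph{Electron. J. Combin.} 21(1) (2014),
\#P1.45.

\bibitem{He} Y.~He, Spectral gap and edge universality of dense random regular
graphs, arXiv:2203.07317.

\bibitem{Janson} S.~Janson, The numbers of spanning trees, Hamilton cycles and
perfect matchings in a random graph, \emph{Combin. Probab. Comput.} 3 (1994),
97--126.

\bibitem{Johnson} T.~Johnson, Exchangeable pairs, switchings, and random
regular graphs, \emph{Electron. J. Combin.} 22(1) (2015), \#P1.33.

\bibitem{McKay81} B.~D.~McKay, Spanning trees in random regular graphs, in
\emph{Proceedings of the Third Caribbean Conference on Combinatorics and
Computing}, 1981, 139--143.

\bibitem{McKayEig} B.~D.~McKay, The expected eigenvalue distribution of a large
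regular graph, \emph{Linear Algebra Appl.} 40 (1981), 203--216.

\bibitem{McKay83} B.~D.~McKay, Spanning trees in regular graphs,
\emph{European J. Combin.} 4 (1983), 149--160.

\bibitem{McKay11} B.~D.~McKay, Subgraphs of dense random graphs with specified
degrees, \emph{Combin. Probab. Comput.} 20 (2011), 413--433.

\bibitem{Ross} N.~Ross, Fundamentals of Stein's method, \emph{Probab. Surv.} 8
(2011), 210--293.

\bibitem{SS} A.~Sah and M.~Sawhney, Subgraph distributions in dense random
regular graphs, \emph{Compos. Math.} 159 (2023), 2125--2148.

\bibitem{TY} K.~Tikhomirov and P.~Youssef, The spectral gap of dense random
regular graphs, \emph{Ann. Probab.} 47 (2019), 362--419.

\bibitem{Wormald} N.~C.~Wormald, The asymptotic distribution of short cycles in
random regular graphs, \emph{J. Combin. Theory Ser. B} 31 (1981), 168--182.

\end{thebibliography}

\end{document}
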